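# Generative priors beyond random weights: the smoothed complexity of compressed sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efficient recovery guarantees for deep generative priors, beginning with Hand and Voroninski, assume that the weights are random or behave like random weights. We allow arbitrary weights and biases of bounded norm, subject to a small Gaussian perturbation of size $\sigma$. For fixed depth $d$, weight bound and $\sigma$, we recover signals in polynomial time from $O(k)$ measurements, where $k$ is the latent dimension. The layers need only be wide enough and have a constant fraction of active neurons. The algorithm need not know the perturbation. The measurement count scales as $\sigma^{-2d}$, and under a standard cryptographic assumption $\sigma^{-2(d-1)}$ is necessary for noisy measurements. In the original Hand–Voroninski model, the method needs only about $d^3k$ measurements.

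## 1. Introduction

A generator $G:\mathbb R^k\to\mathbb R^{n_d}$ has depth $d$ and widths $n_1,\dots,n_d\le n$. We observe $m$ linear measurements of $G(x_*)$ and want to recover it.

### 1.1 What was known

The literature is cited from memory.

**Arbitrary weights.** Bora, Jalal, Price and Dimakis [2] showed that $O(kd\log n)$ Gaussian measurements suffice for any ReLU network, provided one can globally minimize the empirical risk. Inversion is NP-hard already at depth two [3]. Algorithmic results for general generators assume a projection oracle or similarly strong geometry, as in [4].

**Random weights.** Hand and Voroninski [1] proved that the empirical risk has a benign landscape for expansive ReLU networks with centered Gaussian weights and no biases. Later work strengthened this in several ways:

- Huang, Hand, Heckel and Voroninski [5] gave a convergent algorithm.
- Daskalakis, Rohatgi and Zampetakis [6] reduced the expansion to a constant factor.
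- Joshi, Li, Plan and Yılmaz [7] allowed contracting layers, at a cost exponential in $d$.
- Cocola [8] obtained the best result I know. It needs widths and $m$ of order $\mathrm{poly}(d)\,k\log\prod_i(en_i/k)$. The polynomial has high degree; already [1] needs concentration to accuracy $d^{-32}$.

Message-passing analyses such as [9] treat i.i.d. or rotationally invariant weights asymptotically.

These results leave open the question raised in the discussion of [1]: is recovery tractable when the weights carry structure, as trained weights do? We answer it in the sense of smoothed analysis [10].

### 1.2 The model

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\mathcal B$ for the closed unit ball of $\mathbb R^k$, and $\tilde v=(v,1)$. The letters $C,c$ denote positive universal constants that may change from line to line.

Let $n_0=k$. Let $\bar W_i\in\mathbb R^{n_i\times(n_{i-1}+1)}$ be **arbitrary** matrices with $\|\bar W_i\|\le L$, where $L\ge1$. The last column is the bias. Let $E_i$ be independent matrices with i.i.d. $N(0,1/n_i)$ entries. For $0<\sigma\le1$, define
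$$h_0(x)=x,\qquad h_i(x)=\phi_i\big((\bar W_i+\sigma E_i)\tilde h_{i-1}(x)\big),\qquad G=h_d .$$
Here $\phi_i$ acts coordinatewise. Each neuron may have its own 1-Lipschitz activation $\phi_{ij}$, with $\phi_{ij}(0)=0$.

Let $a_i(x)$ be the average slope $\phi_{ij}'$ over the neurons of layer $i$ on input $x$, using the left slope at a kink. For a fixed $\alpha\in(0,1]$, call $x$ **active** if $a_i(x)\ge\alpha$ for all $i$. For ReLU, this says that an $\alpha$ fraction of each layer fires. For leaky ReLU with lower slope $\alpha$, every input is active. Some such condition is needed, since a dead layer erases $x$.

We observe
$$y=AG(x_*)+\zeta+\eta,\qquad x_*\in\mathcal B .$$
The matrix $A\in\mathbb R^{m\times n_d}$ has i.i.d. $N(0,1/m)$ entries, and $\zeta\sim N(0,\tau^2I/m)$. They are independent of each other and of the network. The vector $\eta$ is adversarial noise or model error. Upper bounds on running time count real arithmetic operations and evaluations of activations and their slopes.

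### 1.3 Results

**Theorem 1 (arbitrary weights).** There is a universal constant $C_0$ with the following property. Put
$$\kappa=\big(C_0L^2/(\alpha\sigma)\big)^d .$$
Let $T\ge1$ and $p$ be integers, let $\varepsilon=2^{-T}$ and $0<\delta<1/2$, and suppose
$$p\ge C_0\big(k+\log(mT/\delta)\big),\qquad m\ge\kappa^2p,\qquad \kappa\tau\sqrt{p/m}\le\varepsilon. \tag{1}$$
Suppose $n_1,\dots,n_d\ge\kappa^3p$. Say that an output $\hat x$ *succeeds* if $|\hat x-x_*|\le\varepsilon$ and $|G(\hat x)-G(x_*)|\le(C_0L)^d\varepsilon$.

**(a) Unknown perturbation.** Let $x_*$ be drawn independently from any fixed distribution $\mathcal P$ on $\mathcal B$, and let $\eta=0$. There is an algorithm that is given the perturbed network, $A$, $y$, the parameters $\alpha,\tau,T,\delta$ and a sampler for $\mathcal P$, and satisfies
$$\Pr(x_*\text{ is active and }\hat x\text{ does not succeed})\le\delta .$$
Its running time is polynomial in the network size, $m$, $T$ and $1/\delta$.

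**(b) Known perturbation.** Given also the $E_i$, there is an explicit iteration $x^{(t)}$ using one forward pass per step. For each fixed $x_*$, with probability at least $1-\delta$, the following holds: if $x_*$ is active, then $x^{(T)}$ succeeds for every $|\eta|\le\varepsilon/\kappa$.

**(c) Uniform exact recovery.** Suppose also that the activations are ReLU or leaky ReLU, $\tau=0$, and $p\ge C_0kd\log n$. With probability at least $1-\delta$, the iteration in (b) satisfies
$$|x^{(t)}-x_*|\le2^{-t}+\kappa|\eta|$$
simultaneously for all active $x_*\in\mathcal B$, all $|\eta|\le1/\kappa$ and all $t\ge0$.

For fixed $d,L,\alpha,\sigma$ and no noise, parts (a) and (b) need only $m=O(k)$, even for $T=2^k$ bits of accuracy. This order is optimal by a dimension count. The layers need not expand, and $m$ does not grow with their widths.

For purely random networks, the dependence on depth becomes a small polynomial. The next model is that of [1], multiplied by $2^{d/2}$.

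**Theorem 2 (the Hand–Voroninski model).** Let $h_i=\sqrt2\,\mathrm{relu}(E_ih_{i-1})$, with $E_i\in\mathbb R^{n_i\times n_{i-1}}$ Gaussian as above. Then (a), (b) and (c) hold with $\kappa=C_0d^{3/2}$ and the width condition $n_i\ge C_0d^{41}p$. Every input counts as active, and the signal error is at most $C_0\varepsilon$.

Thus, without noise, $O(d^3(k+\log(dT/\delta)))$ measurements suffice for a fixed signal. For exact recovery of all signals, $O(d^4k\log n)$ suffice.

For arbitrary weights, exponential dependence on depth is unavoidable. We use the standard assumption that local pseudorandom generators with polynomial stretch exist [11].

**Assumption PRG.** For each integer $s\ge2$, there are a constant $b$ and maps $\{0,1\}^j\to\{0,1\}^{j^s}$ in which each output bit reads at most $b$ input bits, and whose output on a uniform seed is distinguished from uniform by polynomial-size circuits only with advantage $o(1)$.

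**Theorem 3 (nearly matching lower bound).** Assume PRG. Fix $d\ge2$, $a>0$ and $\tau>0$. Let $\sigma=k^{-a}$ and $\eta=0$, and let $k\to\infty$ through even integers. There are constants $L,\alpha$, ReLU networks of polynomial width, and samplable priors such that:

- $x_*$ is active with probability $1-o(1)$;
- if $m=o(\sigma^{-2(d-1)})$, every polynomial-time algorithm outputs a vector within $1/10$ of $G(x_*)$ with probability $o(1)$, even when given all $\bar W_i$, $E_i$ and $A$.

The width can exceed any prescribed polynomial in $k$. For $\sigma=0$, such hard instances exist for any prescribed polynomial $m$.

Here algorithms read their inputs to polynomially many bits. On these instances, Theorem 1 succeeds with $m=O(k\sigma^{-2d})$. The two bounds differ by a factor of order $k\sigma^{-2}$, whose exponent does not depend on depth.

### 1.4 The idea and its limits

A small perturbation does not remove a pronounced local minimum, so we do not study the empirical risk landscape. We show instead that the perturbation creates a matrix $H$ with
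$$HAG(x)\approx\lambda(x)\,(x,1).$$
The arbitrary weights affect the main term only through the scalar $\lambda(x)$, which cancels when we divide by the last coordinate. The error has small increments, so this approximate inverse yields a contraction. When $H$ is unknown, asking that one step halve the error is a convex constraint on $H$. A perceptron can therefore learn each step from simulated data.

Several ingredients have precedents. Gaussian integration by parts is used for nonlinear measurements in [12]. Transposed random weights are used for inversion in [13] and [7]. Learning descent steps stage by stage appears in [14]. Local pseudorandom generators give hardness of learning smoothed networks in [15].

The constants are large, and the perturbation is dense even when $\bar W_i$ is convolutional. The signal must be close to the range of the *perturbed* network; the case $\sigma=0$ of Theorem 3 shows that the unperturbed problem is hard. I do not claim that the exponents in Theorem 2 are optimal.

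## 2. Three probabilistic lemmas

Write $\|Z\|_q=(\mathbb E|Z|^q)^{1/q}$, using the operator norm for matrices. For a random continuous map $Z$ on $\mathcal B$, set
$$N_q(Z)=\sup_x\|Z(x)\|_q+\sup_{x\ne x'}\frac{\|Z(x)-Z(x')\|_q}{|x-x'|},\qquad N_q^*(Z)=\Big\|\sup_x|Z(x)|+\mathrm{Lip}(Z)\Big\|_q .$$
Hölder's inequality gives $N_q(ZZ')\le N_{2q}(Z)N_{2q}(Z')$, and likewise for $N^*$. Markov's inequality gives $\Pr(|Z|>e\|Z\|_q)\le e^{-q}$.

The maximum of $M$ variables has $L^q$ norm at most $M^{1/q}$ times the largest individual norm. Also, the norm of a linear or bilinear form in dimension $r$ is at most twice its maximum on nets of size $9^r$. So taking the supremum of such a form over $e^{O(q)}$ unit spheres of dimension $O(q)$ costs only a constant in $L^q$. We call this *the net argument*.

**Lemma 1.** Suppose $p\ge2k$ and $N_p(Z)\le a$. Fix $x_*\in\mathcal B$ and $r>0$. With probability at least $1-e^{-p}$,
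$$|Z(x)-Z(x_*)|\le25ar\quad\text{for all }x\in\mathcal B\text{ with }|x-x_*|\le r .$$

*Proof.* Take $2^{-j}r$-nets of this set, of size at most $(3\cdot2^j)^k$, with $\{x_*\}$ at level zero. Link each point at level $j$ to a point at level $j-1$ within distance $2^{1-j}r$. By continuity, the supremum has $L^p$ norm at most
$$\sum_{j\ge1}(3\cdot2^j)^{1/2}\,2^{1-j}ar\le9ar .$$
Apply Markov's inequality. ∎

In the next two lemmas, $E$ has $n$ rows $g_j$ and i.i.d. $N(0,1/n)$ entries. The integer $q$ satisfies $2\le q\le n$, and $U$ is a fixed matrix with at most $q$ columns.

**Lemma 2.** (i) $\|EU\|_q\le C\|U\|$.

(ii) Suppose $v_j$ depends only on $g_j$, and $|v_j|\le|f_j|+|g_j\cdot w|$ for fixed vectors $f,w$. Then
$$\|U^TE^Tv-\mathbb E\,U^TE^Tv\|_q\le C\sqrt{q/n}\,\|U\|\,(|f|+|w|).$$

*Proof.* By the net argument, it suffices to test against one unit vector $u$. Part (i) is then the usual moment bound for a Gaussian vector.

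For (ii), split $v_j=v_j'+v_j''$ with $|v'_j|\le|f_j|$ and $|v_j''|\le|g_j\cdot w|$. The independent variables $(g_j\cdot Uu)v_j'$ have sub-Gaussian norm at most $C\|U\||f_j|/\sqrt n$. The independent variables $(g_j\cdot Uu)v_j''$ have sub-exponential norm at most $C\|U\||w|/n$. Hoeffding's and Bernstein's inequalities bound the two centered sums in $L^q$ by
$$C\|U\||f|\sqrt{q/n}\qquad\text{and}\qquad C\|U\||w|(\sqrt{qn}+q)/n. \qquad∎$$

**Lemma 3.** Let $(v^\omega)$ be a family of random vectors in which $v_j^\omega$ depends only on $g_j$. Suppose that, for every value of $E$, the family lies in a union of at most $e^q$ subspaces of dimension at most $q$. Then
$$\Big\|\sup_\omega|U^TE^Tv^\omega-\mathbb E\,U^TE^Tv^\omega|\Big\|_q\le C\sqrt{\frac qn\log\frac{en}q}\;\|U\|\,\Big\|\sup_\omega|v^\omega|\Big\|_{2q}.$$

*Proof.* Put $V=EU$. By symmetrization, it suffices to bound $\sup_\omega|V^T\mathrm{diag}(s)v^\omega|$, where the $s_j$ are independent random signs. Let $\rho$ be the largest operator norm of a submatrix consisting of $q$ rows of $V$.

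Fix $E$ and unit vectors $u,v$, and consider $\sum_js_j(Vu)_jv_j$. The $q$ largest coordinates of $Vu$ contribute at most $\rho$. All other coordinates have magnitude at most $\rho/\sqrt q$, so by Khintchine's inequality they contribute at most $C\rho$ in $L^q$. The net argument now bounds the conditional $L^q$ norm of the supremum by $C\rho\sup_\omega|v^\omega|$.

Put $q'=2q\log(en/q)$. There are at most $e^{q'}$ submatrices, each with $L^{q'}$ norm at most $C\|U\|\sqrt{q'/n}$. Hence $\|\rho\|_{2q}\le C\|U\|\sqrt{q'/n}$. Hölder's inequality finishes the proof. ∎

## 3. From a certificate to an algorithm

Put $F(x)=(AG(x),1)$ and $P_x=[\,I_k\ \ {-x}\,]$. Let $\ell(v)$ denote the last coordinate of $v$. On $\mathcal B$,
$$P_x\tilde x=0,\qquad\|P_x\|\le\sqrt2,\qquad\|P_x-P_{x'}\|=|x-x'|.$$

Given $B\in\mathbb R^{(k+1)\times(m+1)}$, a **step with $B$** replaces $x$ by the projection onto $\mathcal B$ of
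$$x^+=x+\frac{P_xB(\tilde y-F(x))}{\ell(B\tilde y)}. \tag{2}$$
If the denominator vanishes, $x$ is left unchanged. Rescaling $B$ does not change the step. All our decoders start from $x^{(0)}=0$.

Since $P_xB\tilde y=P_{x_*}B\tilde y+(x_*-x)\ell(B\tilde y)$, we have
$$x^+-x_*=\frac{P_{x_*}B\tilde y-P_xBF(x)}{\ell(B\tilde y)}. \tag{3}$$
Projection onto $\mathcal B$ cannot increase the distance to $x_*$.

Let $B_*$ be a random matrix, which may depend on the network, on $A$ and on auxiliary independent randomness. Put $\Phi(x)=P_xB_*F(x)$. Call $B_*$ a **certificate** with parameters $\beta,\Lambda\ge1$ if:

- **(C1)** $N_p(\Phi)\le1/200$.
- **(C2)** For each fixed $x$, $\Pr\big(x\text{ is active and }\ell(B_*F(x))<2\big)\le(d+1)e^{-p}$.
- **(C3)** $\|B_*\|_p\le\beta$ and $N_p(F),N_p(G)\le\Lambda$.

For uniform recovery we also use the following event.

- **(U)** $\mathrm{Lip}(\Phi)\le1/2$, $\|B_*\|\le3\beta$, and $\ell(B_*F(x))\ge2$ for every active $x$.

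**Proposition 4.** Suppose (1) holds, $B_*$ is a certificate, and $\kappa/(\beta\Lambda)$ exceeds a sufficiently large universal constant. Then (a) holds, and (b) holds for repeated steps with $B_*$. The signal error is at most $25\Lambda\varepsilon$. On the event (U), the conclusion of (c) holds.

*Proof.* **Estimates for one signal.** Fix $x_*$. By Lemma 1 and Markov's inequality, the following hold outside an event of probability $C(T+d)e^{-p}$.

First, for $0\le t\le T$ and all $x\in\mathcal B$ with $|x-x_*|\le2^{-t}$,
$$|\Phi(x)-\Phi(x_*)|\le2^{-t}/8,\qquad |F(x)-F(x_*)|,\ |G(x)-G(x_*)|\le25\Lambda2^{-t}. \tag{4}$$
Second,
$$\|B_*\|\le3\beta,\quad|F(x_*)|\le3\Lambda,\quad|\zeta|\le C\tau,\quad|B_*(\zeta,0)|\le C\beta\tau\sqrt{p/m}.$$
The last bound uses that $B_*$ has only $k+1\le p$ rows. Third, if $x_*$ is active, then $\ell(B_*F(x_*))\ge2$.

Call the sample $(x_*,\zeta)$ *good* if all these statements hold. For a good active sample and $|\eta|\le\varepsilon/\kappa$, we have $|B_*(\zeta+\eta,0)|\le C\beta\varepsilon/\kappa\le\varepsilon/16$. Therefore, for $t$ and $x$ as in (4),
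$$\ell(B_*\tilde y)\ge1,\qquad|P_{x_*}B_*\tilde y-P_xB_*F(x)|\le2^{-t}/4. \tag{5}$$
Using (1) and $\|B_*\|_F\le\sqrt p\,\|B_*\|$, we also get
$$\|B_*\|_F\max\{|\tilde y|,\,2^t|\tilde y-F(x)|\}\le C\sqrt p\,\beta\Big(\Lambda+\frac{\sqrt{m/p}}{\kappa}\Big)\le\sqrt m. \tag{6}$$

**Part (b).** By (3), (5) and induction, $|x^{(t)}-x_*|\le2^{-t}$ for $t\le T$. The signal error follows from (4).

**Part (c).** On (U), an active $x_*$ and $|\eta|\le1/\kappa$ give $\ell(B_*\tilde y)\ge1$. By (3),
$$|x^{(t+1)}-x_*|\le\tfrac12|x^{(t)}-x_*|+3\sqrt2\,\beta|\eta|.$$
Iterating gives the claim.

**Part (a).** We learn matrices $B_0,\dots,B_{T-1}$ in order. The decoder takes one step with each. Training samples are simulated by drawing $x_*\sim\mathcal P$ and fresh noise, and computing $y$.

At stage $t$, run a sample through the $t$ steps already learned, and call the result $x$. Define
$$\psi(B)=\tfrac12\ell(B\tilde y)-2^t\,|P_{x_*}B\tilde y-P_xBF(x)|.$$
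By (3), if $\psi(B)>0$, then a step with $B$ leaves error at most $2^{-t-1}$. Call the sample a *mistake* for $B$ if $x_*$ is active, $|x-x_*|\le2^{-t}$, and $\psi(B)\le0$. The trainer can check all three conditions.

We have $\psi(B)=\min_{|u|\le1}\langle B,Y_u\rangle$, where
$$Y_u=\tfrac12\mathbf e_{k+1}\tilde y^T-2^t\big(P_{x_*}^Tu\,\tilde y^T-P_x^Tu\,F(x)^T\big).$$
Put $M=144m$ and $K=\lceil(4T/\delta)\log(4T(M+1)/\delta)\rceil$. Stage $t$ runs as follows.

1. Start with $B=0$ and draw fresh samples.
2. On each mistake, add to $B$ a matrix $Y_u$ attaining the minimum.
3. After $K$ consecutive samples without a mistake, set $B_t=B$. Abort if more than $M$ mistakes occur.

Training uses at most $T(M+1)K$ samples, so it takes polynomial time. By (1) and $d\le m$, all these samples and the test sample are good with probability at least $1-\delta/2$.

On that event training does not abort, by the classical perceptron argument. At a mistake, $\langle B,Y_u\rangle\le0$, while (5) gives $\langle B_*,Y_u\rangle\ge\psi(B_*)\ge1/4$. By (6),
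$$\|Y_u\|_F\le\tfrac32|\tilde y|+\sqrt2\,2^t|\tilde y-F(x)|\le3\sqrt m/\|B_*\|_F .$$
After $j$ mistakes we therefore have $j/4\le\|B\|_F\|B_*\|_F\le3\sqrt{jm}$, so $j\le M$.

Now condition only on the network and $A$. A candidate whose mistake probability exceeds $\delta/(4T)$ survives $K$ fresh samples with probability at most $e^{-K\delta/(4T)}$. There are at most $T(M+1)$ candidates, so the probability of accepting any such candidate is at most $\delta/4$.

If none is accepted, the test sample is a mistake at some stage with probability at most $\delta/4$. An active test sample that is never a mistake ends within $2^{-T}$ of $x_*$, and (4) bounds its signal error. The total failure probability is at most $\delta$. ∎

## 4. Proof of Theorem 1

Define matrices with $k+1$ columns by
$$U_0=I_{k+1},\qquad V_i=E_iU_{i-1},\qquad U_i=\begin{pmatrix}V_i\\0\end{pmatrix},$$
where one zero row is appended. Put $H=(AV_d)^T$ and $z_i(x)=U_i^T\tilde h_i(x)$, so that $z_0(x)=\tilde x$. Let $\mathbb E_i$ denote expectation over $E_i$, conditional on the earlier layers.

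Applying Lemma 2(i) one layer at a time gives
$$N_{4p}(\tilde h_i)\le3(CL)^i,\qquad\|U_i\|_{4p}\le C^i. \tag{7}$$

**Step 1: in conditional mean, each layer rescales $z$.** For $g\sim N(0,I/n_i)$ and Lipschitz $\phi$, Gaussian integration by parts gives
$$\mathbb E[g\,\phi(u+\sigma g\cdot w)]=\frac\sigma{n_i}\,w\,\mathbb E\phi'(u+\sigma g\cdot w).$$
Sum over the neurons with $w=\tilde h_{i-1}(x)$, and multiply by $U_{i-1}^T$. This yields
$$\mathbb E_iz_i(x)=\gamma_i(x)z_{i-1}(x),\qquad\gamma_i(x):=\sigma\,\mathbb E_ia_i(x)\in[-1,1]. \tag{8}$$

**Step 2: the fluctuations are small.** Put $\xi_i=z_i-\gamma_iz_{i-1}$. Apply Lemma 2(ii) conditionally, with
$$v=h_i(x),\qquad f=\bar W_i\tilde h_{i-1}(x),\qquad w=\sigma\tilde h_{i-1}(x).$$
Apply it again to the differences of these three vectors at $x$ and $x'$. Its hypothesis holds because each activation is 1-Lipschitz and vanishes at zero. With (7), we get
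$$N_{2p}(\xi_i)\le CL\sqrt{p/n_i}\,\|U_{i-1}\|_{4p}\,N_{4p}(\tilde h_{i-1})\le(CL)^d/\kappa. \tag{9}$$
For the measurements, put $\gamma_{d+1}=1$ and $\xi_{d+1}=V_d^T(A^TA-I)G$. Lemma 2(ii), with $E=A$ and $f=0$, gives the same final bound for $\xi_{d+1}$.

**Step 3: the scalars vary slowly.** Let $\chi(u,s)=\mathbb E\phi'(u+sZ)$, where $Z$ is standard normal and $s>0$. Differentiating the Gaussian density and using $|\phi'|\le1$ gives $|\partial_u\chi|\le1/s$ and $|\partial_s\chi|\le2/s$.

In layer $i$, the means $u$ are the coordinates of $\bar W_i\tilde h_{i-1}$, and $s=\sigma|\tilde h_{i-1}|/\sqrt{n_i}\ge\sigma/\sqrt{n_i}$. Averaging over neurons and using Cauchy–Schwarz,
$$|\gamma_i(x)-\gamma_i(x')|\le(L+2\sigma)\,|h_{i-1}(x)-h_{i-1}(x')|. \tag{10}$$
Since $|\gamma_j|\le1$, it follows that $N_{2p}(\prod_{j>i}\gamma_j)\le(CL)^d$.

**Step 4: the certificate.** Unrolling the recursion gives
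$$HAG(x)=\lambda(x)\tilde x+\Delta(x),\qquad\lambda=\prod_{i=1}^d\gamma_i,\qquad\Delta=\sum_{i=1}^{d+1}\xi_i\prod_{j>i}\gamma_j .$$
Put $\mu=(\alpha\sigma/2)^d$. By Steps 2 and 3, for large enough $C_0$,
$$N_p(\Delta)\le(CL^2)^d/\kappa\le\mu/2000. \tag{11}$$

Take $B_*=(3/\mu)[\,H\ \ 0\,]$. Since $P_x\tilde x=0$, we have $\Phi(x)=(3/\mu)P_x\Delta(x)$. Hence $N_p(\Phi)\le9/2000$, which proves (C1).

For fixed $x$, Hoeffding's inequality gives
$$\Pr\big(a_i(x)-\mathbb E_ia_i(x)>\alpha/2\big)\le e^{-n_i\alpha^2/8}\le e^{-p}.$$
Outside these $d$ events, an active $x$ has $\lambda(x)\ge\mu$. Also $|\Delta(x)|\le\mu/3$ with probability at least $1-e^{-p}$. This proves (C2).

By (7) and Lemma 2(i), (C3) holds with $\beta=(C/(\alpha\sigma))^d$ and $\Lambda=(CL)^d$. Proposition 4 now proves (a) and (b).

**Step 5: uniformity.** Assume the hypotheses of (c). A collection of $n_i$ affine functions on $\mathbb R^k$ has at most $(n_i+1)^k$ positivity patterns. By induction, the network has at most $(n+1)^{kd}$ activation patterns. On the inputs with a given pattern, each layer is a linear function of $\tilde x$. So the values and differences of each $h_i$, and of each $\tilde h_i$, lie in at most $e^p$ subspaces of dimension at most $2k+2\le p$.

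Lemma 2(i) and the net argument therefore give (7) with $N^*$ in place of $N$. Next apply Lemma 3 conditionally, with $q=2p$, to the vectors $h_i(x)$ and $(h_i(x)-h_i(x'))/|x-x'|$. Since $n_i\ge\kappa^3p$, its square-root factor is at most $C/\kappa$. Thus $N^*_{2p}(\xi_i)\le(CL)^d/\kappa$ for $i\le d$.

The same bound holds for $\xi_{d+1}$ by Lemma 2(ii) and the net argument, because $\xi_{d+1}$ is linear in $G$. Inequality (10) is deterministic. Hence (11) holds for $N_p^*$.

Finally, symmetrization and Khintchine's inequality over the at most $e^p$ patterns give
$$\Big\|\sup_x|a_i(x)-\mathbb E_ia_i(x)|\Big\|_p\le C\sqrt{p/n_i}\le\alpha/6 .$$
By Markov's inequality, (U) holds with probability at least $1-(d+2)e^{-p}\ge1-\delta$. This proves (c). ∎

## 5. Proof of Theorem 2

Here the certificate is an averaged Jacobian. Put
$$D_i(x)=\mathrm{diag}(E_ih_{i-1}(x)>0),\qquad J_0=I_k,\qquad J_i(x)=\sqrt2\,D_i(x)E_iJ_{i-1}(x),$$
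and let $J=J_d$. Then $h_i(x)=J_i(x)x$, and $G(x)-G(x')$ is the average of $J(\cdot)(x-x')$ over the segment from $x'$ to $x$.

**Step 1: at infinite width there is an exact linear inverse.** Given a separable Hilbert space, let $g$ be a centered Gaussian process on it with $\mathbb E\,g(u)g(v)=\langle u,v\rangle$. Define maps into $L^2$ by
$$\Psi(h)=\sqrt2\,\mathrm{relu}(g(h)),\qquad\mathsf D(h)v=\sqrt2\,1_{g(h)>0}\,g(v).$$
For $h\ne0$, the symmetry $g\mapsto-g$ shows that $\mathsf D(h)$ is an isometry. The signs of $g(h)$ and $g(h')$ differ with probability $\angle(h,h')/\pi$. Polar coordinates in the plane of $h,h'$ then give
$$\|\mathsf D(h)-\mathsf D(h')\|^2\le4\angle(h,h')/\pi. \tag{12}$$
Integrating along segments shows that $\Psi$ is 1-Lipschitz, with continuous derivative $\mathsf D$ away from zero. It also preserves norms.

Let $G_\infty$ be the composition of $d$ such maps, starting from $\mathbb R^k$. Let $J_\infty$ be its derivative, and put $K(z,x)=J_\infty(z)^*J_\infty(x)$. The standard ReLU kernel formula, used in [1], gives
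$$\langle G_\infty(z),G_\infty(x)\rangle=|z||x|\,\rho_d(\cos\angle(z,x)).$$
Here $\rho_d$ is the $d$-fold iterate of the function $\rho(\cos\theta)=((\pi-\theta)\cos\theta+\sin\theta)/\pi$.

For standard Gaussian $z$, integration by parts and rotational symmetry give
$$\mathbb E_zJ_\infty(z)^*G_\infty(x)=\mathbb E_z\big[z\,\langle G_\infty(z),G_\infty(x)\rangle\big]=\mu x,\qquad\mu:=k\,\mathbb E[t\rho_d(t)],$$
where $t$ is one coordinate of a uniform unit vector. Differentiating in $x$,
$$\mathbb E_zK(z,x)=\mu I\qquad(x\ne0). \tag{13}$$

We have $\rho(0)=1/\pi$, $\rho(1)=1$ and $\rho'(t)=1/2+\arcsin(t)/\pi$. So $\rho$ and $\rho_d$ have nonnegative Taylor coefficients summing to one. All moments of $t$ are nonnegative and $\mathbb Et^2=1/k$. Hence
$$1\ge\mu\ge\rho_d'(0)=\prod_{i=0}^{d-1}(1-\theta_i/\pi)\ge\frac1{2d^3}, \tag{14}$$
where $\theta_0=\pi/2$ and $\cos\theta_{i+1}=\rho(\cos\theta_i)$. The last step is the inequality $\prod_{i<d}(1-\theta_i/\pi)\ge(1-\theta_0/\pi)d^{-3}$ from [1, §2.4].

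**Step 2: finite width.** We claim that for any $c_0>0$, if $C_0$ is large enough, then for fixed nonzero $x,z$,
$$\|J(x)\|_{4p}\le C,\qquad\|J(z)^TJ(x)-K(z,x)\|_p\le c_0d^{-3}. \tag{15}$$
We may assume $|x|=|z|=1$.

For a fixed vector $v$, layer $i$ multiplies $|J_{i-1}(x)v|^2$ either by zero or by an average of $n_i$ conditionally independent variables with mean one and bounded sub-exponential norm. That average has $L^{2p}$ norm at most $1+C\sqrt{p/n_i}\le1+1/d$. Iteration and the net argument prove the first bound.

For linear maps $X,Z$ from $\mathbb R^k$ into a Hilbert space, consider the Gram matrix $\Gamma=[X\ Z]^*[X\ Z]$. Call it *regular* if both diagonal blocks have spectrum in $[1/2,2]$. An infinite-width layer sends $(X,Z)$ to $(\mathsf D(Xx)X,\mathsf D(Zz)Z)$. The new Gram matrix is
$$\mathcal T\Gamma=2\,\mathbb E\,ww^T,\qquad w=(1_{u\cdot x>0}\,u,\ 1_{v\cdot z>0}\,v),\quad(u,v)\sim N(0,\Gamma).$$
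For regular $\Gamma$, the map $\mathcal T$ preserves the diagonal blocks.

For regular $\Gamma,\Gamma'$ with $\|\Gamma-\Gamma'\|\le s\le1$, we have
$$\|\mathcal T^j\Gamma-\mathcal T^j\Gamma'\|\le C(j+1)s^{1/4}. \tag{16}$$
To see this, realize the two pairs as $[X\ Z]=\Gamma^{1/2}$ and $[X'\ Z']=\Gamma'^{1/2}$. These differ by at most $\sqrt s$, by operator monotonicity of the square root. Pass both through the same infinite-width layers. Since $\Psi$ is 1-Lipschitz and preserves norms, the angle between $Xx$ and $X'x$ stays at most $C\sqrt s$. By (12), each layer adds at most $Cs^{1/4}$ to $\|X-X'\|$. The same holds for $Z$, which proves (16).

Let $\Gamma_i$ be the Gram matrix of $(J_i(x),J_i(z))$. Given the earlier layers, it is an average of $n_i$ independent copies of $2ww^T$, with mean $\mathcal T\Gamma_{i-1}$. Put $s=c_1d^{-20}$, with $c_1$ small. If $\Gamma_{i-1}$ is regular, Bernstein's inequality and a net give
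$$\|\Gamma_i-\mathcal T\Gamma_{i-1}\|\le s \tag{17}$$
except with probability $2\cdot9^{2k}e^{-cs^2n_i}$.

While (17) holds, the diagonal blocks stay within $ds$ of $I$, so regularity persists. Telescoping with (16),
$$\|\Gamma_d-\mathcal T^d\Gamma_0\|\le Cd^2s^{1/4}=Cc_1^{1/4}d^{-3}. \tag{18}$$
The matrix in (15) is an off-diagonal block of this difference.

The total failure probability is at most $e^{-C'dp}$, where $C'$ can be made arbitrarily large by increasing $C_0$. By Hölder's inequality and the first bound in (15), the failure event contributes at most $Ce^{-C'd/2}$ in $L^p$. Choosing $c_1$ small and then $C_0$ large proves (15).

**Step 3: the certificate.** Draw $S=\lceil C_0d^6p\rceil$ independent standard Gaussian vectors $z_j$, and put $U=S^{-1}\sum_jJ(z_j)$. Since $\|K\|\le1$, equation (13), Hoeffding's inequality and the net argument give
$$\Big\|S^{-1}\sum_jK(z_j,x)-\mu I\Big\|_p\le C\sqrt{p/S}. \tag{19}$$
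This also holds when $x$ is one of the $z_j$, because that single term changes the average by at most $2/S$. Combining (14), (15) and (19),
$$\|U^TJ(x)-\mu I\|_p\le\mu/2000 .$$
Averaging over $x=z_j$ gives $\|U\|_{2p}^2\le2\mu$.

Take the block diagonal matrix $B_*=2\,\mathrm{diag}(\mu^{-1}U^TA^T,\,1)$. Then $\ell(B_*F)=2$, so (C2) holds. Moreover,
$$\tfrac12\Phi(x)=\big(\mu^{-1}U^TG(x)-x\big)+\mu^{-1}U^T(A^TA-I)G(x).$$
Integration along segments shows that the first term has $N_p\le1/1000$, and that $N_{2p}(G)\le C$. By Lemma 2(ii), the second term has $N_p\le C\sqrt{p/(m\mu)}\le1/1000$. This proves (C1).

Condition (C3) holds with $\Lambda=C$ and $\beta=C\mu^{-1/2}\le Cd^{3/2}$. Proposition 4 proves (a) and (b). In this case the step (2) is simply
$$x^+=x+\mu^{-1}(AU)^T(y-AG(x)).$$
The number $\mu$ is a one-dimensional integral depending only on $k$ and $d$. A relative error of $10^{-4}$ in its value preserves the certificate.

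**Step 4: uniformity.** Under the hypotheses of (c), there are at most $e^p$ pairs of activation patterns. For each value of $J_{i-1}(z)$, apply Lemma 3 with that fixed matrix and the family
$$2D_i(z')D_i(x)E_iJ_{i-1}(x)u,\qquad x,z'\ne0,\quad|u|=1 .$$
Since $n_i\ge C_0d^{41}p$, this gives (17) for all $x,z$ simultaneously, with conditional failure probability at most $e^{-p}$ per layer. So (18) holds uniformly.

By (12), $\|J_\infty(x)-J_\infty(x')\|\le Cd\sqrt{|x-x'|}$ on the unit sphere. Apply (19) on a $cd^{-8}$-net, which has at most $e^p$ points. With failure probability $Cde^{-p}$, we obtain for all $x\ne0$
$$\|U^TJ(x)-\mu I\|\le\mu/10,\qquad\|U\|^2\le2\mu,\qquad\|J(x)\|\le\sqrt2 .$$
Lemma 2(ii) and the net argument over the values of $J(x)$ then give $\|U^T(A^TA-I)J(x)\|\le\mu/10$ for all $x$, except with probability $e^{-p}$. Hence $\mathrm{Lip}(\Phi)\le2/5$, and (U) has probability at least $1-\delta$. ∎

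## 6. Proof of Theorem 3

We build a network that outputs a pseudorandom string. Every other trace of the seed shrinks by a factor of order $\sigma$ in each layer after the first. Below, $O_P$ and $o_P$ denote bounds in probability.

**The prior.** Take a generator from Assumption PRG with seed length $j=k/2$ and output length $N=j^s\ge\sigma^{-2d}$. By padding, assume that each output makes exactly $b$ reads. Encode output bits by the values $1$ and $2$. Let $v\in\{1,2\}^N/\sqrt N$ be the normalized output.

Put $D=Nb/j$. Make $\lceil r/D\rceil$ copies of each seed bit that is read $r$ times, and distribute its reads so that each copy is read at most $D$ times. There are at most $2j=k$ copies in total. Let $x_*\in\mathcal B$ list the copies for a uniform seed, padded with zeros and divided by $\sqrt k$.

**The network.** All layers have width $n$, a polynomially bounded multiple of $N2^b$ with $n\ge N^3$.

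For each output and each pattern in $\{0,1\}^b$, the first layer has $n/(N2^b)$ neurons with unperturbed preactivation
$$n^{-1/2}\big(1-2\cdot\#\{\text{reads that disagree with the pattern}\}\big).$$
This is affine in $x_*$. It equals $n^{-1/2}$ for the matching pattern and is at most $-n^{-1/2}$ otherwise. By Cauchy–Schwarz, the linear part has squared operator norm at most $4kbD/N=8b^2$. The bias has norm at most $2b+1$.

Let $\bar h_1$ be the unperturbed output of this layer. Define $Q_2\in\mathbb R^{N\times n}$ as follows. The row for an output gives each neuron belonging to that output the weight $2^b\sqrt{N/n}$, multiplied by the output value for the neuron's pattern. Then $Q_2\bar h_1=v$. The rows have disjoint supports, so $\|Q_2\|\le2^{b+1}$.

Let $R:\mathbb R^N\to\mathbb R^n$ be the isometry that repeats each coordinate $n/N$ times and rescales. Put $Q_i=R^T$ for $i\ge3$, and $\bar W_i=[\,RQ_i\ \ 0\,]$ for $i\ge2$. All weight norms are bounded by a constant $L$.

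**The perturbed computation.** If $|h_{i-1}|=O_P(1)$, then the largest coordinate of $\sigma E_i\tilde h_{i-1}$ is
$$O_P\big(\sigma\sqrt{\log n/n}\big)=o_P(n^{-1/2}).$$
Also, any fixed matrix with $N$ rows and bounded norm maps this noise vector to one of length $O_P(\sqrt{N/n})$.

So, with probability $1-o(1)$, no first-layer neuron changes state, and $Q_2h_1=v+O_P(\sqrt{N/n})$.

Suppose inductively that $Q_ih_{i-1}=v+O_P(\sqrt{N/n})$. Every coordinate of $Rv$ is at least $n^{-1/2}$. The largest coordinate of $R(Q_ih_{i-1}-v)$ is $O_P(N/n)=o_P(n^{-1/2})$. Thus, with probability $1-o(1)$, all neurons in layer $i$ fire, and
$$h_i=Rv+\sigma E_i\tilde h_{i-1}+O_P(\sqrt{N/n}). \tag{20}$$
Multiplying by $R^T$ continues the induction. In particular, $x_*$ is active for $\alpha=2^{-b}$ with probability $1-o(1)$, and $G(x_*)=Rv+o_P(1)$.

**Simulation without the seed.** Define
$$f_1=0,\qquad f_i=Rv+\sigma E_i\tilde f_{i-1},\qquad y'=Af_d+\zeta .$$
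These can be generated from $v$ alone. Subtract this recursion from (20), and use $|h_1|=O_P(1)$ and $\sqrt{N/n}\le\sigma^{2d}$. This gives $|h_d-f_d|=O_P(\sigma^{d-1})$.

Given the seed and all matrices, the total variation distance between the laws of $y$ and $y'$ is at most
$$\frac{\sqrt m}{\tau}\,|A(h_d-f_d)|=O_P(\sqrt m\,\sigma^{d-1})=o_P(1).$$
So the joint laws, including the seed and matrices, are at total variation distance $o(1)$.

**The distinguisher.** Suppose a polynomial-time decoder outputs $\hat G$ within $1/10$ of $G(x_*)$, with probability bounded away from zero for infinitely many $k$. Given a challenge string $v$, sample the matrices and noise, and run the decoder on $y'$. Accept if $|R^T\hat G-v|\le1/8$. This can be simulated with polynomially many bits and negligible error. By the previous paragraph, pseudorandom strings are accepted with probability bounded away from zero for those $k$.

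Now let $v$ be uniform. Acceptance implies that rounding $R^T\hat G$ recovers all but at most $N/16$ coordinates of $v$. If $y'$ were replaced by $\zeta$, the decoder's output would be independent of $v$. Hoeffding's inequality would then bound the acceptance probability by $e^{-N/3}$.

The Kullback–Leibler divergence of the experiment using $y'$ from the one using $\zeta$ is $m\,\mathbb E|Af_d|^2/(2\tau^2)=O(m)$. By data processing,
$$\Pr(\text{accept})\le\frac{O(m)+\log2}{N/3}=o(1).$$
This contradicts Assumption PRG.

For $\sigma=0$, choose $N\ge km$. Then $G(x_*)=f_d=Rv$ exactly, and the same distinguisher applies. ∎

The obstruction is computational. Under maximum likelihood, a candidate at distance at least $1/10$ beats the true signal with probability at most $(1+1/(400\tau^2))^{-m/2}$. Exhaustive search over the $2^{k/2}$ seeds therefore succeeds with $m=O(k)$.

## References

1. P. Hand, V. Voroninski. Global guarantees for enforcing deep generative priors by empirical risk. COLT 2018.
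2. A. Bora, A. Jalal, E. Price, A. Dimakis. Compressed sensing using generative models. ICML 2017.
3. Q. Lei, A. Jalal, I. Dhillon, A. Dimakis. Inverting deep generative models, one layer at a time. NeurIPS 2019.
4. V. Shah, C. Hegde. Solving linear inverse problems using GAN priors. ICASSP 2018.
5. W. Huang, P. Hand, R. Heckel, V. Voroninski. A provably convergent scheme for compressive sensing under random generative priors. J. Fourier Anal. Appl., 2021.
6. C. Daskalakis, D. Rohatgi, M. Zampetakis. Constant-expansion suffices for compressed sensing with generative priors. NeurIPS 2020.
7. B. Joshi, X. Li, Y. Plan, Ö. Yılmaz. PLUGIn: a simple algorithm for inverting generative models with recovery guarantees. NeurIPS 2021; and its companion PLUGIn-CS.
8. J. Cocola. Signal recovery with non-expansive generative network priors. NeurIPS 2022.
9. A. Fletcher, S. Rangan, P. Schniter. Inference in deep networks in high dimensions. ISIT 2018.
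10. D. Spielman, S.-H. Teng. Smoothed analysis of algorithms. J. ACM, 2004.
11. B. Applebaum. Pseudorandom generators with long stretch and low locality from random local one-way functions. SIAM J. Comput., 2013. The underlying candidate is due to O. Goldreich (2000).
12. Y. Plan, R. Vershynin. The generalized Lasso with non-linear observations. IEEE Trans. Inf. Theory, 2016.
13. S. Arora, Y. Liang, T. Ma. Why are deep nets reversible. 2015.
14. X. Xiong, F. De la Torre. Supervised descent method and its applications to face alignment. CVPR 2013.
15. A. Daniely, N. Srebro, G. Vardi. Computational complexity of learning neural networks: smoothness and degeneracy. NeurIPS 2023.
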